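\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Near-Optimal Exact-Regenerating Codes of Every Rate with a Constant Number of Bits per Helper via a Lifting Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $[n,k,d]$ regenerating code stores a file on $n$ nodes so that any $k$ nodes recover the file and any $d$ nodes can repair a failed one. Product-matrix codes attain the minimum storage regenerating (MSR) point with one field symbol per helper, but only up to rate about $1/2$. In the known MSR codes of higher rate, the size of a node is a polynomial in $n$ whose degree grows without bound as the rate approaches one.

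We show that this growth disappears if an arbitrarily small constant loss is accepted. For every constant rate and every $\epsilon>0$, we construct explicit binary codes whose storage and repair bandwidth are within a factor $1+\epsilon$ of the MSR point. Each helper reads and sends $O(1)$ bits, and each node stores $O(n)$ bits, which is the least possible order. Encoding, data-reconstruction and exact-regeneration take linear time. One code serves every set of $d\geq k+\Omega(n)$ helpers, a helper need not know who the other helpers are, and $e$ corrupted responses are corrected by contacting $2e$ further nodes. With $\epsilon=0$, no code has messages of bounded length.

The construction extends to the entire exact-repair tradeoff. Fix the ratios $0<k/n\leq d/n<1$. Every operating point approached by any sequence of exact-regenerating codes, linear or not, is also approached by linear-time codes with $O(1)$ bits per helper.
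\end{abstract}

\section{Introduction}

A distributed storage system spreads a file over many nodes, any of which may be unavailable or may fail for good. A maximum-distance-separable (MDS) code gives the best protection for a given amount of storage. It does not, however, say how a lost node is to be rebuilt, and the obvious method moves the whole file across the network in order to restore a small part of it.

\subsection{Regenerating Codes}

The regenerating codes of Dimakis et al.~\cite{Dimakis} address this problem. Since the alphabet is one of the resources of interest here, we measure all sizes in bits. An $[n,k,d]$ \emph{exact-regenerating code} with parameters $(\alpha,\beta,B)$, where $k\leq d\leq n-1$, maps a file of $B$ bits to $n$ nodes of $\alpha$ bits each and has two properties.
\begin{itemize}
\item \emph{Data-reconstruction:} the contents of any $k$ nodes determine the file.
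\item \emph{Exact-regeneration:} for every node $f$ and every set of $d$ other nodes, called helpers, each helper can compute from its own content a message of $\beta$ bits such that the $d$ messages determine the content of $f$.
\end{itemize}
We do not require $k$ and $d$ to be the smallest numbers with these properties.

\subsection{The Storage vs Repair-Bandwidth Tradeoff}

Every such code obeys the cut-set bound~\cite{Dimakis}
\begin{equation}\label{eq:cutset}
B\ \leq\ \sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{equation}
For a given $B$, the point of this bound with the least storage is the MSR point
\begin{equation}\label{eq:msr}
\alpha=\frac{B}{k},\qquad \beta=\frac{B}{k(d-k+1)} .
\end{equation}
At the other extreme is the minimum bandwidth regenerating (MBR) point, where $\alpha=d\beta$. Between the two, exact-regeneration generally falls short of~\eqref{eq:cutset} and has a tradeoff curve of its own.

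\subsection{The Size of a Stripe}

The tradeoff constrains only the ratios between $\alpha$, $\beta$ and $B$. A long file is cut into stripes of $B$ bits that are coded separately, so the absolute sizes determine how finely a node is subdivided and how much data must be processed together. This quantity is usually called the sub-packetization.

A message is at least one bit long. Hence a code whose bandwidth is within a factor $1+\epsilon$ of~\eqref{eq:msr} has
\begin{equation}\label{eq:floor}
\alpha\ \geq\ \frac{B}{k}\ \geq\ \frac{d-k+1}{1+\epsilon}.
\end{equation}
When $k$ and $d-k$ are proportional to $n$, the best one can hope for is therefore $\beta=O(1)$, $\alpha=O(n)$ and $B=O(n^2)$.

\subsection{Additional Terminology}

\paragraph{Linear and helper-independent codes}
A code is \emph{linear} if the node contents are $\F_2$-linear in the file and the messages are $\F_2$-linear in the node contents. It is \emph{helper-independent} if the message from $h$ to $f$ does not depend on which other nodes serve as helpers.

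\paragraph{Margin}
Suppose that some of the nodes answer a request, and that some of those that answer are corrupted and send arbitrary strings. The receiver does not know which ones are corrupted. The \emph{margin} of the response is the number of honest answers minus the number of corrupted ones. Thus $d+2e$ answers, of which at most $e$ are corrupted, have margin at least $d$.

\paragraph{Running time}
Time is measured on a random-access machine with words of $O(\log n)$ bits. A code is \emph{explicit} if the tables that describe it can be computed deterministically in time polynomial in $n$. It is a \emph{linear-time} code if encoding and data-reconstruction take time $O(B)$, and the regeneration of a node takes time $O(\alpha)$, the work of all helpers included.

\subsection{Results of the Present Paper}

\paragraph*{Background}
The product-matrix codes of Rashmi, Shah and Kumar~\cite{RSK} are explicit and helper-independent, they allow any $d$ helpers, and each helper sends a single symbol of $O(\log n)$ bits. They attain the MBR point for all parameters and the MSR point for $d\geq 2k-2$. The latter condition confines them to rates of about $1/2$ or less, and linear MSR codes with one symbol per helper do not exist for $d<2k-3$~\cite{ShahIA}. The optimal codes found since then, for higher rates and for interior points, need far larger stripes.

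\paragraph*{New results}
We show that short messages are available at every constant rate, and at every point of the tradeoff, at the price of a factor $1+\epsilon$.
\begin{itemize}
\item Theorem~\ref{thm:msr} gives explicit binary linear-time codes within a factor $1+\epsilon$ of the MSR point, with $\beta=O(1)$ and $\alpha=O(n)$, whenever $k$ and $d-k$ are at least a constant fraction of $n$. The codes are helper-independent, serve all such $d$ at once, and correct adversarial errors.
\item Theorem~\ref{thm:all} shows that, for fixed ratios $0<k/n\leq d/n<1$, restricting to linear-time codes with $\beta=O(1)$ leaves the asymptotic exact-repair tradeoff unchanged. The comparison is with all exact-regenerating codes, and the proof does not need to know what their tradeoff is.
\end{itemize}
Both theorems come from one construction, which lifts a regenerating code of fixed length to arbitrarily large lengths. To our knowledge, no earlier codes approach the MSR point from arbitrary helper sets with messages of bounded length.

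The results have three limitations. First, the codes are near-optimal and not optimal; in particular they are not exactly MDS. Proposition~\ref{prop:exact} shows that some loss is unavoidable. Second, the hidden constants are very large, so the results are asymptotic. Third, Theorem~\ref{thm:msr} says nothing when $d-k=o(n)$, and we do not determine the least sub-packetization of exact MSR codes.

Section~\ref{sec:prior} reviews earlier work. Section~\ref{sec:frame} presents the components of the construction, and Section~\ref{sec:lift} assembles them. Sections~\ref{sec:msr} and~\ref{sec:all} treat the MSR point and the whole tradeoff. Section~\ref{sec:analysis} discusses the properties of the codes, and Section~\ref{sec:concl} concludes. Two auxiliary lemmas are proved in the appendices.

\section{Prior Work}\label{sec:prior}

Exact MSR codes of every rate were first obtained in the limit of infinitely large stripes~\cite{Cadambe}. Ye and Barg~\cite{YeBarg} gave explicit codes for all parameters, including a single code that is optimal for all $d$. Writing $s=d-k+1$, a sub-packetization of $s^{\lceil n/(s+1)\rceil}$ symbols is attained in~\cite{LWHY}. Generalizations of the product-matrix construction by multilinear algebra appear in~\cite{DuursmaWang,WangSym}. At a constant rate these codes have nodes of polynomial size, but the degree of the polynomial tends to infinity as the rate tends to one. Such growth is necessary for optimal-access MSR codes with $d=n-1$~\cite{Balaji}. For general linear MSR codes, Alrabiah and Guruswami~\cite{AG} prove a lower bound exponential in $k/s$.

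The $\epsilon$-MSR codes of~\cite{RTGE} keep the MDS property and relax only the bandwidth, and versions that allow every helper set are given in~\cite{RRT}. They reach sub-packetization logarithmic in $n$ when the number of parities is fixed. We work in the complementary regime of linearly many parities, and we relax the storage as well. Guruswami and Wootters~\cite{GW} repair Reed--Solomon codes with $O(1)$ bits per helper. Their nodes hold only $O(\log n)$ bits, so by~\eqref{eq:floor} the bandwidth at constant rate is far from~\eqref{eq:msr}.

Tian~\cite{Tian433} showed that exact-regeneration has a tradeoff different from~\eqref{eq:cutset}. The best known interior points are those of cascade codes~\cite{Cascade} and moulin codes~\cite{Moulin}. Recent preprints show that these points are optimal among linear codes~\cite{LinearTradeoff}, and among all codes when $k=d$~\cite{TianKD} or $k=4$~\cite{Kfour}. Corrupted nodes are studied in~\cite{Pawar,RSRK}.

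Our construction draws on several known ideas. Placing copies of a short code on the blocks of a design is the principle of layered codes~\cite{Layered}, and short regenerating codes are used as building blocks in~\cite{GEC}. Transferring the parameters of a constant-size code to a long code through an expander, with a high-rate code to correct the few failures, is the method of Alon, Edmonds and Luby~\cite{AEL}. That method has given linear-time codes near the Singleton bound~\cite{GI} and high-rate locally correctable codes~\cite{KMRS}.

Two further things are needed to make the method work for regeneration. The blocks through \emph{each individual node} must sample every helper set well, while any two nodes share only boundedly many blocks and the load on the helpers stays even. Also, the information that corrects the failures inside a node must be cheap to fetch and must itself be exactly regenerated. Lemmas~\ref{lem:design} and~\ref{lem:layer} supply these two things.

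\section{The Common Lifting Framework}\label{sec:frame}

The file is cut into many small pieces. Each piece is encoded by a fixed \emph{inner} regenerating code of length $g$ and placed on a \emph{block} of $g$ nodes. To regenerate a node, we run the inner repair procedure in every block that contains it. A few of these blocks will have too few honest helpers, so the result is slightly wrong. A short \emph{sketch} of the node removes the errors, and the sketches are kept in a thin product-matrix layer. We describe these components in turn.

\subsection{Expanding Permutations}

Functions on a finite set carry the $L^2$ norm of the uniform distribution. The following is the theorem of Margulis and Gabber--Galil~\cite[Theorem 8.2]{HLW}, applied to the $p$-th power of their graph.

\begin{lem}\label{lem:exp}
For all integers $t,p\geq1$ there are $\Delta=8^p$ explicit affine permutations $\pi_1,\dots,\pi_\Delta$ of $\Z_t^2$ such that the operator
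\[
(P\phi)(y)=\frac1\Delta\sum_{w=1}^{\Delta}\phi(\pi_w(y))
\]
has norm at most $\lambda=(5\sqrt2/8)^p$ on the functions of mean zero.
\end{lem}

Thus $\lambda$ can be made as small as desired, with $\Delta$ independent of $t$.

\subsection{Placement of the Blocks}

Fix $g\geq 2$, and choose $p$ in Lemma~\ref{lem:exp} so that $\lambda\leq g^{-1/2}$. Let $t\equiv1\pmod{g!}$, and put
\[
m=t^2,\qquad N=gm,\qquad L=\Delta^g .
\]
The $N$ nodes are the pairs $(i,x)$ with $i\in\{1,\dots,g\}$ and $x\in\Z_t^2$. We call $i$ the \emph{class} of the node. There is one block for each triple $(a,c,w)$ with $a,c\in\Z_t^2$ and $w\in\{1,\dots,\Delta\}^g$. It contains one node from each class, namely
\begin{equation}\label{eq:block}
\bigl(i,\ \pi_{w_i}(a+ic)\bigr),\qquad i=1,\dots,g .
\end{equation}
Blocks with different triples count as different even if they contain the same nodes.

\begin{lem}\label{lem:design}
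There are $m^2L$ blocks. Every node lies in $mL$ blocks, and two nodes of different classes lie in exactly $L$ common blocks.

Moreover, let $\phi$ be a function from the nodes to $[-1,1]$ whose values sum to $\nu$, and let $\eta\geq1/g$. Call a block \emph{bad} if the sum of $\phi$ over its nodes is less than $\nu/m-2\eta g$. Then
\begin{enumerate}
\item at most a fraction $2/(\eta^2g)$ of all blocks is bad;
\item for every node $f$ with $\phi(f)=0$, at most a fraction $2/(\eta^2g)$ of the blocks through $f$ is bad.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
The block $(a,c,w)$ contains the node $(j,x)$ exactly when
\begin{equation}\label{eq:through}
a=\pi_{w_j}^{-1}(x)-jc .
\end{equation}
So the blocks through a node are indexed by the $mL$ pairs $(c,w)$. For $i\neq j$, the integer $i-j$ is invertible modulo $t$. Hence for each $w$, prescribing the nodes of classes $i$ and $j$ determines exactly one pair $(a,c)$. This proves the counts.

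We prove the second assertion. Let $f=(j,x)$, write $\phi_i=\phi(i,\cdot)$, and let $\mu_i$ be the mean of $\phi_i$. Then $\sum_i\mu_i=\nu/m$. Choose a uniformly random block through $f$; that is, choose $c$ and $w$ uniformly and define $a$ by~\eqref{eq:through}. The sum of $\phi$ over this block is
\[
Z=\sum_{i\neq j}\phi_i\bigl(\pi_{w_i}(y_i)\bigr),\qquad y_i=\pi_{w_j}^{-1}(x)+(i-j)c .
\]
Given $(c,w_j)$, the points $y_i$ are fixed and the summands are independent. So the conditional variance of $Z$ is at most $g$, and its conditional mean is $\sum_{i\neq j}(P\phi_i)(y_i)$.

Each $y_i$ is uniformly distributed. By Lemma~\ref{lem:exp}, the random variable $(P\phi_i)(y_i)-\mu_i$ therefore has $L^2$ norm at most $\lambda$. By the triangle inequality, the conditional mean is within $L^2$ distance $g\lambda$ of $\sum_{i\neq j}\mu_i$. Consequently
\[
\E\Bigl(Z-\sum_{i\neq j}\mu_i\Bigr)^2\ \leq\ g+g^2\lambda^2\ \leq\ 2g .
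\]
Since $\sum_{i\neq j}\mu_i\geq\nu/m-1\geq\nu/m-\eta g$, a bad block has $Z<\sum_{i\neq j}\mu_i-\eta g$. By Chebyshev's inequality this has probability at most $2g/(\eta g)^2$.

For the first assertion, choose $(a,c,w)$ uniformly, put $y_i=a+ic$, and condition on $(a,c)$. The same computation applies, with the sums taken over all $g$ classes.
\end{IEEEproof}

\begin{remark}
The two parts of~\eqref{eq:block} have separate jobs. The line $a+ic$ spreads the blocks through a node evenly over the helpers. The permutations make these blocks sample every set of helpers, and because they are permutations they leave the load unchanged.
\end{remark}

\subsection{Sketches}

A sketch is a short linear function of a string from which a slightly damaged copy of the string can be corrected. The syndrome of an expander code~\cite{SipserSpielman,Zemor} serves this purpose. Appendix~\ref{app:sketch} contains a proof of the form that we need.

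\begin{lem}\label{lem:sketch}
For every $\gamma\in(0,1)$ there is $\delta>0$ such that, for all sufficiently large $\ell$, there is an explicit linear map $\sigma$ from $\ell$ bits to at most $\gamma\ell$ bits with the following properties. The value $\sigma(x)$ can be computed in time $O(\ell)$. The string $x$ can be recovered in time $O(\ell)$ from $\sigma(x)$ and any string within Hamming distance $\delta\ell$ of $x$.
\end{lem}

\subsection{The Product-Matrix Layer}

The sketches will be so short that we can afford to store them with a large constant overhead. We start from a code of low rate and high distance, which is constructed in Appendix~\ref{app:robust}.

\begin{lem}\label{lem:robust}
For every $\eta>0$ there is an integer $\Gamma$ such that, for all sufficiently large $N$, there is an explicit binary $(\Gamma N\times N)$ matrix $\Psi$, made of $N$ submatrices $\Psi_1,\dots,\Psi_N$ of size $\Gamma\times N$, with the following properties.
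\begin{enumerate}
\item For $x\in\F_2^N$, the first bit of $\Psi_hx$ is $x_h$.
\item The vector $\Psi x$ can be computed in time $O(N)$.
\item If the honest answer of node $h$ is $\Psi_hx$, then $x$ can be recovered in time $O(N)$ from any response of margin at least $\eta N$.
\end{enumerate}
\end{lem}

To store a binary $(N\times N)$ \emph{message matrix} $M$, form $X=\Psi M\Psi^{\mathsf T}$ and divide it into the $(\Gamma\times\Gamma)$ submatrices
\[
X_{hf}=\Psi_hM\Psi_f^{\mathsf T}.
\]
Node $f$ stores $X_{hf}$ and $X_{fh}$ for all $h$, which takes at most $2\Gamma^2N$ bits. This is a variant of the product-matrix MBR code~\cite{RSK}. As in~\cite{WangZhang}, a node holds both a row and a column, so $M$ need not be symmetric.

\begin{lem}\label{lem:layer}
The layer can be encoded in time $O(N^2)$, and it has the following properties.
\begin{enumerate}
\item Let helper $h$ send its $2\Gamma^2$ stored bits $X_{hf},X_{fh}$ to node $f$. From any response of margin at least $\eta N$, one can recover in time $O(N)$ both the content of node $f$ and row $f$ of $M$.
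\item Let the nodes send their contents. From any response of margin at least $\eta N$, one can recover $M$ in time $O(N^2)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Encoding takes $(\Gamma+1)N$ multiplications of a vector by $\Psi$.

For the first property, $X_{hf}$ is $\Psi_h$ applied to the $\Gamma$ columns of $M\Psi_f^{\mathsf T}$, and $X_{fh}^{\mathsf T}$ is $\Psi_h$ applied to the $\Gamma$ columns of $M^{\mathsf T}\Psi_f^{\mathsf T}$. Lemma~\ref{lem:robust} recovers these $2\Gamma$ columns. Multiplying them by $\Psi$ restores the content of $f$. The first column of $M^{\mathsf T}\Psi_f^{\mathsf T}$ is row $f$ of $M$.

For the second property, the first column of $X_{hf}$ is $\Psi_h$ applied to column $f$ of $M$, and it is stored at node $h$. So Lemma~\ref{lem:robust} recovers each of the $N$ columns of $M$.
\end{IEEEproof}

\section{The Lifted Code Construction}\label{sec:lift}

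Fix $\eta\in(0,1)$. The constants are chosen in the following order.
\begin{enumerate}
\item Take $\Gamma$ from Lemma~\ref{lem:robust} for this $\eta$, and put $\gamma=\eta/(8\Gamma^2)$.
\item Take $\delta$ from Lemma~\ref{lem:sketch} for this $\gamma$.
\item Choose $g_0(\eta)$ so that every $g\geq g_0(\eta)$ satisfies
\begin{equation}\label{eq:g0}
\eta g\geq1,\qquad \frac{2}{\eta^2g}\leq\delta,\qquad \gamma\,8^g\geq g .
\end{equation}
\end{enumerate}
None of these constants depends on the inner code.

The inner code may be any $[g,k_0,d_0]$ exact-regenerating code with $g\geq g_0(\eta)$. Let its parameters be $(\alpha_0,\beta_0,B_0)$. A node takes at most $2^{d_0\beta_0}$ values, so after relabelling its contents we may assume that $\alpha_0\leq g\beta_0$. For a linear code the relabelling can be taken linear. Clearly $B_0\leq g\alpha_0$.

From now on $\eta$ and the inner code are fixed, and $t\equiv 1\pmod{g!}$ is large. The constants hidden in $O(\cdot)$ do not depend on $t$. We use the $N=gm$ nodes and $m^2L$ blocks of Lemma~\ref{lem:design}. The file has
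\begin{equation}\label{eq:B}
B=m^2LB_0
\end{equation}
bits, and it is encoded in three steps.

\begin{enumerate}
\item Cut the file into one piece of $B_0$ bits per block. Encode each piece with the inner code, and give the content of the $i$-th inner node to the member of the block in class $i$. Each node receives $\alpha_1=mL\alpha_0$ bits, which we call its \emph{main part}.
\item Compute the sketch $\sigma_f$ of the main part of each node $f$, and the sketch $\sigma_0$ of the whole file.
\item Put $r=\lceil\gamma\alpha_1/N\rceil$, and store $2r$ message matrices in $2r$ copies of the product-matrix layer. Write $\sigma_f$ in row $f$ of the first $r$ matrices, and write $\sigma_0$ in the other $r$ matrices. Unused entries are zero.
\end{enumerate}

There is enough room in the third step, because $rN\geq\gamma\alpha_1$ and $rN^2\geq\gamma N\alpha_1\geq\gamma B$.

To regenerate $f$, a helper $h$ sends its inner repair message in each block that contains both $h$ and $f$. It also sends $X_{hf}$ and $X_{fh}$ from each copy of the layer.

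By~\eqref{eq:g0} we have $\gamma\alpha_1/N=\gamma L\alpha_0/g\geq1$, and so $r\leq2\gamma\alpha_1/N$. The layers thus add to each message
\[
4\Gamma^2r\ \leq\ \frac{\eta\alpha_1}{N}\ =\ \frac{\eta L\alpha_0}{g}\ \leq\ \eta L\beta_0
\]
bits, and they add at most $4\Gamma^2rN\leq\eta\alpha_1$ bits to each node. Since two nodes share at most $L$ blocks, the lifted code has
\begin{equation}\label{eq:ab}
\alpha\leq(1+\eta)\,mL\alpha_0,\qquad \beta\leq(1+\eta)\,L\beta_0 .
\end{equation}
In particular $\beta=O(1)$ and $\alpha=O(N)$. Dividing by~\eqref{eq:B} gives
\begin{equation}\label{eq:norm}
\frac{N\alpha}{B}\leq(1+\eta)\frac{g\alpha_0}{B_0},\qquad
\frac{N^2\beta}{B}\leq(1+\eta)\frac{g^2\beta_0}{B_0}.
\end{equation}

Every operation of the inner code is a lookup in a table of constant size. Hence encoding takes time $O(N^2)=O(B)$. The lifted code is linear if the inner code is linear, and helper-independent if the inner code is helper-independent. The next two theorems establish its regeneration and reconstruction properties.

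\begin{thm}[Exact-Regeneration]\label{thm:regen}
Let $d\geq(d_0/g+2\eta)N$. Every node of the lifted code can be exactly regenerated from any $d$ other nodes in time $O(\alpha)$, with each helper reading $O(1)$ bits. If the inner code is helper-independent, the same holds for every response of margin at least $d$.
\end{thm}

\begin{IEEEproof}
Let $f$ be the failed node. Define $\phi$ to be $+1$ on honest helpers, $-1$ on corrupted helpers and $0$ on all other nodes. Its sum $\nu$ is at least $d$, so $\nu/m-2\eta g\geq d_0$. By Lemma~\ref{lem:design} and~\eqref{eq:g0}, all but a fraction $\delta$ of the blocks through $f$ have $\phi$-sum at least $d_0$. We claim that in each such block the inner content of $f$ is recovered.

Suppose first that no helper is corrupted. The block then contains at least $d_0$ helpers, and the inner repair procedure is run with the first $d_0$ of them.

Now let the inner code be helper-independent, and suppose that the block contains $u$ helpers of which $e$ are corrupted, with $u-2e\geq d_0$. The replacement node picks an inner file whose repair messages agree with as many of the $u$ received messages as possible. This file and the true one each agree with at least $u-e$ received messages. They therefore agree with each other on at least $u-2e\geq d_0$ messages, and so they assign the same content to $f$. This proves the claim.

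In the remaining blocks the replacement node obtains, or chooses, an arbitrary value. It now holds a string that differs from the main part of $f$ in at most $\delta\alpha_1$ bits.

Since $\nu\geq\eta N$, Lemma~\ref{lem:layer} restores the content of $f$ in every copy of the layer. It also yields row $f$ of every message matrix, and hence $\sigma_f$. Lemma~\ref{lem:sketch} then restores the main part exactly.

There are $mL=O(N)$ inner operations, and the last two steps take time $O(N)$ as well. A helper finds the at most $L$ blocks that it shares with $f$ by $O(1)$ arithmetic operations, and it reads at most $L\alpha_0+4\Gamma^2r=O(1)$ bits.
\end{IEEEproof}

\begin{thm}[Data-Reconstruction]\label{thm:recon}
Let $k\geq(k_0/g+2\eta)N$. When nodes of the lifted code send their contents, the file can be recovered in time $O(B)$ from every response of margin at least $k$.
\end{thm}

\begin{IEEEproof}
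Define $\phi$ from the responding nodes as in the previous proof. By Lemma~\ref{lem:design}, all but a fraction $\delta$ of the blocks have $\phi$-sum at least $k_0$. In each block, choose the inner file that agrees with the largest number of received inner contents. If the $\phi$-sum is at least $k_0$, this file agrees with the true one on at least $k_0$ inner nodes, and so equals it.

We have thus found a string within distance $\delta B$ of the file. Lemma~\ref{lem:layer} yields $\sigma_0$, and Lemma~\ref{lem:sketch} yields the file. Each step takes time $O(N^2)=O(B)$.
\end{IEEEproof}

\subsection{Codes of Every Length}\label{sec:length}

Given a large $n$, let $t$ be the least positive integer with $t\equiv1\pmod{g!}$ and $gt^2\geq n$. Then $t\leq\sqrt{n/g}+g!$, so $N=n+O(\sqrt n)$. Build the lifted code of length $N$ and discard $N-n$ nodes of class $g$. A discarded node is simply a node that never responds. Theorems~\ref{thm:regen} and~\ref{thm:recon} therefore continue to hold, with the same thresholds in terms of $N$.

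\subsection{Systematic Version of the Code}

Suppose that the inner file appears uncoded in the first $k_0$ inner nodes. Then the whole file appears uncoded in the main parts of the first $k_0$ classes, which consist of $mk_0\leq k$ nodes. So the lifted code is systematic without any remapping of the file, and encoding remains linear-time.

\section{The Near-MSR Code Construction}\label{sec:msr}

As the inner code we take the MSR code of Ye and Barg~\cite{YeBarg} that is optimal for all numbers of helpers. Its sub-packetization is very large as a function of $g$, but $g$ is a constant here. We recall the short proof.

\begin{lem}[\cite{YeBarg}]\label{lem:YB}
For $1\leq k_0<g$ there is a linear code of length $g$ with $B_0=k_0\alpha_0$ that is, for every $d_0$ with $k_0\leq d_0<g$, a helper-independent $[g,k_0,d_0]$ code with $\beta_0=\alpha_0/(d_0-k_0+1)$.
\end{lem}

\begin{IEEEproof}
Let $U=\{1,\dots,g!\}$. In a sufficiently large finite field of characteristic two, choose distinct elements $\theta_{i,u}$ for $1\leq i\leq g$ and $u\in U$. Node $i$ stores one symbol $z_{i,v}$ for each $v\in U^g$, subject to
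\begin{equation}\label{eq:YB}
\sum_{i=1}^{g}\theta_{i,v_i}^{\,j}\,z_{i,v}=0,\qquad 0\leq j<g-k_0 .
\end{equation}
For each $v$ this is a generalized Reed--Solomon code of dimension $k_0$. Hence $B_0=k_0\alpha_0$, and any $k_0$ nodes determine the file.

To repair node $f$ from $d_0$ helpers, put $s_0=d_0-k_0+1$ and cut $U$ into intervals of length $s_0$. Partition $U^g$ into sets $V$ of size $s_0$ on which $v_f$ runs through one interval and the other coordinates are fixed. For each $V$, helper $i$ sends $\sum_{v\in V}z_{i,v}$.

Sum~\eqref{eq:YB} over $v\in V$. The $g-1$ sums, together with the $s_0$ symbols $z_{f,v}$ for $v\in V$, satisfy $g-k_0$ Vandermonde checks with distinct evaluation points. They thus form a word of an MDS code of dimension $(g-1+s_0)-(g-k_0)=d_0$. Any $d_0$ of the sums determine this word.
\end{IEEEproof}

\begin{thm}[Near-MSR Codes]\label{thm:msr}
For all $\epsilon,\tau>0$ there is a constant $C$ such that, whenever $n\geq C$ and $\tau n\leq k<n$, there is an explicit binary linear code of length $n$ with
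\[
\alpha\leq(1+\epsilon)\frac Bk\qquad\text{and}\qquad \alpha\leq Cn
\]
that has the following properties.
\begin{enumerate}
\item The file can be recovered from the contents of any $k+2e$ nodes, of which at most $e$ are corrupted.
\item Let $k+\tau n\leq d\leq n-1$. Every node $f$ can be exactly regenerated from any $d+2e$ helpers, of which at most $e$ are corrupted. Helper $h$ reads at most $C$ bits and sends
\[
\beta\ \leq\ \min\Bigl\{C,\ (1+\epsilon)\frac{B}{k(d-k+1)}\Bigr\}
\]
bits, by a rule that depends only on $h$, $f$ and $d$.
\item Encoding and data-reconstruction take time at most $CB$, and regeneration takes time at most $C\alpha$.
\end{enumerate}
Here $e\geq0$ is arbitrary and need not be known.
\end{thm}

\begin{IEEEproof}
We may assume that $\tau<1$. Choose $\eta<\tau/6$ so small that
\begin{equation}\label{eq:eta}
\frac{(1+\eta)^2}{1-6\eta/\tau}\leq1+\epsilon ,
\end{equation}
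and fix $g\geq g_0(\eta)$. Choose $N=gm$ as in Section~\ref{sec:length}. For large $n$ we have $n\leq N\leq2n$. Put
\[
k_0=\Bigl\lfloor\frac km-2\eta g\Bigr\rfloor,\qquad d_0=\Bigl\lfloor\frac dm-2\eta g\Bigr\rfloor .
\]
Since $\eta g\geq 1$ and $N\leq 2k/\tau$,
\begin{equation}\label{eq:round}
mk_0\geq k-3\eta N\geq\Bigl(1-\frac{6\eta}{\tau}\Bigr)k,\qquad m(d_0-k_0+1)\geq d-k .
\end{equation}
In particular $1\leq k_0\leq d_0<g$.

Lift the code of Lemma~\ref{lem:YB} with this $k_0$. It satisfies $\alpha_0\leq g\beta_0$ for every $d_0$. The stored data do not depend on $d$, which affects only the choice of inner repair messages. By the definitions of $k_0$ and $d_0$, the hypotheses of Theorems~\ref{thm:regen} and~\ref{thm:recon} hold. This gives the stated recovery properties and running times.

From \eqref{eq:B}, \eqref{eq:ab} and~\eqref{eq:round},
\[
\frac\alpha B\leq\frac{1+\eta}{mk_0}\leq\frac{1+\eta}{(1-6\eta/\tau)\,k},\qquad
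\frac\beta B\leq\frac{1+\eta}{m^2k_0(d_0-k_0+1)}\leq\frac{1+\eta}{(1-6\eta/\tau)\,k(d-k)} .
\]
For large $n$ we have $d-k+1\leq(1+\eta)(d-k)$, so~\eqref{eq:eta} gives both factors $1+\epsilon$.

Finally, only finitely many pairs $(k_0,d_0)$ can occur. Hence all the constants are bounded in terms of $\epsilon$ and $\tau$.
\end{IEEEproof}

\subsection{An Example for the Near-MSR Code}

Let $k=0.8n$ and $d=0.9n$, so that a tenth of the system may be unreachable during a repair. No product-matrix MSR code has these parameters. The MSR code of~\cite{LWHY} has about $(n/10)^{10}$ field symbols per node.

The code of Theorem~\ref{thm:msr} has $O(n)$ bits per node. Its total storage is at most $1.25(1+\epsilon)B$, and a repair downloads at most $9(1+\epsilon)$ times the size of one node. If all $n-1$ surviving nodes are available, the same code downloads at most $5(1+\epsilon)$ times the size of one node.

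\subsection{Necessity of the Loss}

The next proposition shows that $\epsilon$ cannot be zero in Theorem~\ref{thm:msr}. It rests on the familiar fact that interference must align in an MSR code~\cite{ShahIA}.

\begin{prop}\label{prop:exact}
Every $[n,k,d]$ exact-regenerating code with $k\geq3$ and $B>0$ that meets~\eqref{eq:msr} exactly, linear or not, has $\beta\geq\log_2(d-k+2)$.
\end{prop}

\begin{IEEEproof}
Take a uniformly random file. Since $B=k\alpha$, the contents $W_i$ of any $k$ nodes are independent and uniform. Fix a node $f$ and a set $D$ of $d$ helpers, and let $S_h$ be the message of $h\in D$. For every $A\subset D$ of size $k-1$,
\[
\alpha=H(W_f\mid W_A)\leq\sum_{h\in D\setminus A}H(S_h)\leq(d-k+1)\beta=\alpha .
\]
So every message is uniform on $q=2^\beta$ values. The variables $W_f$ and $S_h$, $h\in A$, are independent, and therefore
\[
H(W_f,S_A)=\alpha+(k-1)\beta=d\beta\geq H(S_D)=H(W_f,S_D).
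\]
Thus $W_f$ and any $k-1$ messages determine all the messages.

Fix the values of $W_f$ and of $k-3$ messages. The other $d-k+3$ messages then range over $q^2$ words, in which any two coordinates take each pair of values exactly once. A given word agrees in each coordinate with $q-1$ other words, and it agrees with no other word in two coordinates. Hence $(d-k+3)(q-1)\leq q^2-1$, that is, $q\geq d-k+2$.
\end{IEEEproof}

\section{Codes for the Entire Exact-Repair Tradeoff}\label{sec:all}

Fix $0<R\leq D<1$. Call a pair $(x,y)$ of positive real numbers \emph{asymptotically achievable} if there is a sequence of exact-regenerating codes with
\[
n\to\infty,\qquad \frac kn\to R,\qquad \frac dn\to D,\qquad
\limsup\frac{n\alpha}{B}\leq x,\qquad \limsup\frac{n^2\beta}{B}\leq y .
\]
These codes may be nonlinear, their messages may depend on the helper set, and their stripes and running times may be arbitrarily large. In this normalization the MSR point is $\bigl(1/R,\,1/(R(D-R))\bigr)$ when $R<D$.

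\begin{thm}[The Entire Tradeoff]\label{thm:all}
Let $(x,y)$ be asymptotically achievable and let $\epsilon>0$. For all sufficiently large $n$ there is a linear-time $[n,\lceil Rn\rceil,\lceil Dn\rceil]$ exact-regenerating code with
\[
\frac{n\alpha}{B}\leq x+\epsilon,\qquad \frac{n^2\beta}{B}\leq y+\epsilon,\qquad \beta=O(1),\qquad\alpha=O(n),
\]
in which each helper reads $O(1)$ bits. The codes are explicit once a single inner code, independent of $n$, is given. If $(x,y)$ is achieved by linear codes, or by helper-independent codes, then the new codes have the same property.
\end{thm}

\begin{IEEEproof}
Lifting raises the ratios $k/n$ and $d/n$ slightly. We first make room for this by shortening, as in~\cite{RSK}.

Take an $[n',k',d']$ code with parameters $(\alpha',\beta',B')$, and a set of $j<k'$ nodes with $j\alpha'<B'$. Some value of the contents of these nodes is shared by at least $2^{B'-j\alpha'}$ files. For a linear code, take the value zero. Keep $2^{B'-j\alpha'}$ of these files, forming a subspace in the linear case, and delete the $j$ nodes. Their contents and messages are now known in advance. What remains is an $[n'-j,k'-j,d'-j]$ code with parameters $(\alpha',\beta',B'-j\alpha')$. Linearity and helper-independence are preserved.

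Let $\zeta\in(0,R)$ be small, and put $\eta=\zeta(1-D)/4$. Shorten each code of the given sequence by $j=\lfloor\zeta n'\rfloor$. For $z\in\{R,D\}$ we have
\[
\frac{z-\zeta}{1-\zeta}\ \leq\ z-\zeta(1-z)\ \leq\ z-4\eta .
\]
Hence a sufficiently late member of the shortened sequence is a $[g,k_0,d_0]$ code with
\[
g\geq g_0(\eta),\qquad \frac{k_0}{g}\leq R-3\eta,\qquad \frac{d_0}{g}\leq D-3\eta,
\]
and with
\[
\frac{g\alpha_0}{B_0}\leq\frac{x+\zeta}{1-\zeta(x+\zeta)},\qquad
\frac{g^2\beta_0}{B_0}\leq\frac{y+\zeta}{1-\zeta(x+\zeta)} .
\]
Fix this code as the inner code, and lift it to length $n$ as in Section~\ref{sec:length}.

Since $N/n\to1$, for large $n$ we have $Rn\geq(R-\eta)N\geq(k_0/g+2\eta)N$, and likewise $Dn\geq(d_0/g+2\eta)N$. So Theorems~\ref{thm:regen} and~\ref{thm:recon} apply. By~\eqref{eq:ab}, $\beta=O(1)$ and $\alpha=O(n)$.

By~\eqref{eq:norm} and $n\leq N$, the quantities $n\alpha/B$ and $n^2\beta/B$ are at most $1+\eta$ times the two bounds displayed above. These products tend to $x$ and $y$ as $\zeta\to0$, so a small enough $\zeta$ gives the theorem.
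\end{IEEEproof}

\subsection{An Example at an Interior Point}

The cascade code of mode $\mu$~\cite{Cascade} is linear and helper-independent. Counted in field symbols, its parameters are
\[
\alpha=\sum_{j=0}^{\mu}(d-k)^{\mu-j}\binom kj,\qquad
\beta=\sum_{j=1}^{\mu}(d-k)^{\mu-j}\binom{k-1}{j-1},\qquad
B=k\alpha-\binom{k}{\mu+1}.
\]
Put $A_\mu=\sum_{j=0}^{\mu}(D-R)^{\mu-j}R^j/j!$. Letting $n$ grow with $\mu$ fixed shows that the pair
\[
(x_\mu,y_\mu)=\frac{(A_\mu,\ A_{\mu-1})}{RA_\mu-R^{\mu+1}/(\mu+1)!}
\]
is asymptotically achievable, with $\Theta(n^\mu)$ symbols per node. Theorem~\ref{thm:all} approaches each of these points with explicit linear codes that have $O(n)$ bits per node.

For $R=1/2$ and $D=3/4$, the MSR and MBR points are $(2,8)$ and $(3,4)$. Mode two gives $(30/13,\,72/13)$, whereas space-sharing between the two extreme points gives only $(30/13,\,88/13)$.

\section{Analysis and Advantages of the Codes}\label{sec:analysis}

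\subsection{Stripe Size and Alphabet}

By~\eqref{eq:floor}, the orders $\beta=O(1)$, $\alpha=O(n)$ and $B=O(n^2)$ in Theorem~\ref{thm:msr} cannot be improved. No field that grows with $n$ is used. By Proposition~\ref{prop:exact}, the stripes are asymptotically smaller than those of any exact MSR code by a factor of order at least $\log n$. This holds even at the low rates covered by product-matrix codes.

\subsection{Choice of Helpers and Corrupted Nodes}

In Theorem~\ref{thm:msr}, the replacement node announces only its own index and the value of $d$, and it can use the first answers to arrive. For a system that contacts $k+2e$ nodes in reconstruction and $d+2e$ nodes in repair, and that tolerates $e$ adversarial nodes, the upper bound of~\cite{Pawar} on the file size is exactly~\eqref{eq:cutset}. The codes are therefore within a factor $1+\epsilon$ of the minimum-storage point of that bound for all $e$ at once.

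\subsection{Complexity}

The running times are of optimal order, since each is proportional to the size of the output. The constants are another matter. The number of blocks through a pair of nodes is $\Delta^g$, the inner code of Lemma~\ref{lem:YB} has $(g!)^g$ symbols per node, and $g$ grows as $\epsilon$ and $\tau$ shrink. We have made no attempt to reduce these numbers, and we do not claim that the codes are competitive at lengths used in practice.

\section{Conclusions}\label{sec:concl}

For long codes of constant rate, large stripes are needed only to meet the storage-bandwidth tradeoff exactly. Every asymptotically achievable point, including the MSR point at rates above one half, can be approached with a constant number of bits per helper, with arbitrary helper sets, and with linear-time algorithms. The construction places a short regenerating code on the blocks of an explicit design and uses a thin product-matrix layer to correct the blocks that fail.

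Two questions remain open. One is whether the constant number of bits can be made polynomial in $1/\epsilon$ and $1/\tau$. The other is whether the loss can be confined to the bandwidth, so that the code is exactly MDS while keeping bounded messages and arbitrary helper sets.

\appendices

\section{Construction of the Sketch}\label{app:sketch}

We prove Lemma~\ref{lem:sketch}, following Z\'emor's analysis of expander codes~\cite{Zemor}.

Choose $\rho\in(0,1/4)$ such that the binary entropy of $2\rho$ is less than $\gamma/4$. By the Gilbert--Varshamov bound, for all large $\Delta$ there is a binary matrix $H_0$ with $\Delta$ columns and at most $\gamma\Delta/4$ rows whose kernel has minimum distance greater than $2\rho\Delta$. Fix such a $\Delta=8^p$, large enough that $\lambda\leq\rho/4$ in Lemma~\ref{lem:exp}. Put $\delta=\rho^2/2$.

Let $u$ be the least positive integer with $u^2\Delta\geq\ell$. For large $\ell$ we have $u^2\Delta\leq2\ell$. Form the $\Delta$-regular bipartite multigraph on two copies of $\Z_u^2$ that joins $y$ to $\pi_w(y)$ for each $w$. Write $x$, padded with zeros, on its edges. Each vertex sees a word of length $\Delta$, and $\sigma(x)$ lists the $H_0$-syndromes of these words. It has at most $2u^2\cdot\gamma\Delta/4\leq\gamma\ell$ bits and is computed in time $O(\ell)$.

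The decoder writes the damaged string on the edges and makes passes over the two sides in turn. In a pass, every vertex of that side replaces its word by a nearest word with the correct syndrome. A vertex that sees at most $\rho\Delta$ errors removes all of them.

Let $S_i$ be the set of vertices processed in pass $i$ that still see an error after that pass, and put $s_i=|S_i|/u^2$. Every vertex of $S_1$ saw more than $\rho\Delta$ errors at the start, so $s_1\leq\delta/\rho=\rho/2$.

After pass $i$, every wrong edge meets $S_i$. So every vertex of $S_{i+1}$ has more than $\rho\Delta$ edges into $S_i$. Apply Lemma~\ref{lem:exp} to the indicator functions of the two sets, with their means subtracted. This gives
\[
\rho\,s_{i+1}\ \leq\ s_is_{i+1}+\lambda\sqrt{s_is_{i+1}} .
\]
If $s_i\leq\rho/2$, it follows that $s_{i+1}\leq(2\lambda/\rho)^2s_i\leq s_i/4$. Hence the sets $S_i$ shrink geometrically until they are empty, and then $x$ has been recovered.

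The first two passes take time $O(\ell)$. In a later pass, a vertex needs to be examined only if one of its edges changed in the preceding pass, since otherwise its syndrome is still correct. In pass $i+1$, only neighbours of $S_i$ see an error, so only they make changes. Thus pass $i+2$ examines at most $\Delta^2|S_i|$ vertices, and the total time is $O(\ell)$.\hfill$\blacksquare$

\section{Construction of the Matrix $\Psi$}\label{app:robust}

We prove Lemma~\ref{lem:robust}. We use Spielman's theorem~\cite{Spielman} in the following form. There are an integer $c_0$ and a constant $\delta_0>0$ such that, for every $N$, there is an explicit binary linear code of dimension $N$ and length at most $c_0N$ that can be encoded in time $O(N)$ and decoded from $\delta_0N$ errors in time $O(N)$. We raise its distance by repetition along an expander, as in~\cite{ABNNR,GI}.

Let $u=\lceil\sqrt N\rceil$, so that $u^2\leq2N$ for large $N$. Identify the nodes with $N$ of the points of $\Z_u^2$. Choose $\Delta$ in Lemma~\ref{lem:exp} so that $8c_0\lambda^2/\eta^2\leq\delta_0$.

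Encode $x$ with Spielman's code, pad the codeword with zeros, and index its bits by $\{1,\dots,c_0\}\times\Z_u^2$. For each $w$, give a copy of the bit $(l,y)$ to the point $\pi_w(y)$. Let $\Psi_hx$ consist of $x_h$ followed by the $c_0\Delta$ bits given to $h$. Then $\Gamma=c_0\Delta+1$ depends only on $\eta$, and the first two properties hold.

To decode, take a majority vote among the received copies of each bit. Let $\phi$ be $+1$ on honest responders, $-1$ on corrupted responders and $0$ on all other points of $\Z_u^2$. The vote for the bit $(l,y)$ is correct whenever $(P\phi)(y)>0$.

The mean of $\phi$ is at least $\eta N/u^2\geq\eta/2$. By Lemma~\ref{lem:exp} and Chebyshev's inequality, $(P\phi)(y)\leq0$ for at most a fraction $4\lambda^2/\eta^2$ of the points $y$. The number of wrong bits is therefore at most $4c_0u^2\lambda^2/\eta^2\leq\delta_0N$, and Spielman's decoder returns $x$. The total time is $O(N)$.\hfill$\blacksquare$

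\end{document}
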